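# One inequality separates the moment polytopes of matrix multiplication and unit tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Berg, Christandl, Lysikov, Nieuwboer, Walter and Zuiddam proved that the moment polytope of $n\times n$ matrix multiplication does not contain that of the unit tensor of rank $c$ when $n^2-n+1<c\le n^2$. We give a one-page proof of their theorem, with the same range and the same separating points, using only elementary linear algebra. The proof also gives an explicit separating inequality, and it applies directly to iterated matrix multiplication.

## 1. Introduction

The moment polytope $\Delta(T)$ of a complex tensor $T$ consists of the triples $(\alpha\mid\beta\mid\gamma)$ of normalized marginal spectra of the nonzero tensors in its orbit closure. Section 2 recalls the definition in matrix form. Bürgisser and Ikenmeyer [1] asked for the moment polytopes of the unit tensors and the matrix multiplication tensors,

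$$
\mathsf U_c=\sum_{i=1}^c e_i\otimes e_i\otimes e_i,
\qquad
\mathsf M_n=\sum_{i,j,k=1}^n e_{ij}\otimes e_{jk}\otimes e_{ki}.
$$

Let $u_d=(1/d,\dots,1/d)\in\mathbb R^d$ and $p_c=(u_2\mid u_{c-1}\mid u_c)$. Spectra are padded with zeros as needed. The following is the main theorem of [2].

**Theorem 1** ([2, Theorem 1.4]). *If $n^2-n+1<c\le n^2$, then $p_c\in\Delta(\mathsf U_c)$ and $p_c\notin\Delta(\mathsf M_n)$. In particular, for every $n\ge2$ we have $\Delta(\mathsf U_{n^2})\not\subseteq\Delta(\mathsf M_n)$, so $\Delta(\mathsf M_n)$ is not maximal among the moment polytopes of its format.*

The condition $n\ge 2$ is implicit in [2], since $\mathsf M_1=\mathsf U_1$.

### Previous proofs

The proof in [2] first shows that $p_c\in\Delta(T)$ if and only if $T$ restricts to the polynomial multiplication tensor of format $2\times(c-1)\times c$. That step uses:

- the Kempf–Ness theorem and the description of the null cone by invariants;
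- a theorem on moment polytopes of generic restrictions;
- a dense-orbit theorem from the theory of matrix pencils;
- the instability of the boundary of the orbit of a polystable tensor.

The proof then uses the tensor rank of polynomial multiplication for $\mathsf U_c$, and a minrank bound for $\mathsf M_n$.

Bernardi and Gesmundo [3] later characterized the pencils that are degenerations of matrix multiplication tensors, in terms of Kronecker invariants. From their normal form they recover non-membership results of [2] by way of the null cone. For $n=2$, the whole polytope has been computed by a randomized algorithm [4].

### What is new

We replace the invariant theory and the structure theory of pencils by a direct estimate.

**Theorem 2.** *For $n\ge2$, every $(\alpha\mid\beta\mid\gamma)\in\Delta(\mathsf M_n)$ satisfies*

$$
\beta_{n^2-n+1}\ \le\ \gamma_1+\sum_{i\ge3}\alpha_i. \tag{1}
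$$

At the points $p_c$ of Theorem 1, inequality (1) would read $\frac1{c-1}\le\frac1c$.

To my knowledge, this inequality and the resulting proof of Theorem 1 are new, although for $n=2$ the inequality is implicit in the computed polytope [4]. The proof occupies Sections 3 and 4. It uses the spectral theorem, continuity of eigenvalues, the fundamental theorem of algebra, and the diagonalizability of a matrix with distinct eigenvalues. It uses no result from the references.

### Ideas taken from elsewhere

The points $p_c$ come from [2]. So do the observation that every pencil of slices of $\mathsf M_n$ contains a matrix of rank at most $n^2-n$, and the two matrices in Section 4. Tensors with spectrum $p_c$ were constructed and classified earlier in [5]; we do not need that classification.

The test-vector argument in Section 3 is the standard one behind Weyl's eigenvalue inequalities [6, Chapter III]. Applying such inequalities to slices is a known way to obtain marginal inequalities valid for all tensors; see, for example, [7].

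## 2. Definitions

Write a tensor $T\in\mathbb C^m\otimes\mathbb C^N\otimes\mathbb C^N$ as its tuple of $N\times N$ *slices* $(X_1,\dots,X_m)$, where $(X_i)_{jk}=T_{ijk}$. Its three *marginals* are the positive semidefinite matrices

$$
G=\big(\operatorname{tr}X_iX_j^*\big)_{i,j},
\qquad
L=\sum_i X_iX_i^*,
\qquad
R=\sum_i X_i^*X_i .
$$

These are the matrices $T_\ell^*T_\ell$ of [2] up to complex conjugation, which does not change their eigenvalues. Each has trace $\|T\|^2=\sum_i\|X_i\|_F^2$, where $\|\cdot\|_F$ is the Frobenius norm.

For $T\ne0$, the *spectrum* $(\alpha\mid\beta\mid\gamma)$ of $T$ lists the eigenvalues of $G$, $L$ and $R$, each in non-increasing order and divided by $\|T\|^2$. It depends continuously on $T$.

A *restriction* of $T$, in the same format, is a tensor with slices

$$
X_i'=B\Big(\sum_j a_{ij}X_j\Big)C,
$$

where $(a_{ij})$, $B$ and $C$ are square matrices. The *orbit* of $T$ is obtained by taking all three to be invertible. Invertible matrices are dense, so the orbit closure is the set of limits of restrictions. The moment polytope is therefore

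$$
\Delta(T)=\{\text{spectra of nonzero limits of restrictions of }T\}.
$$

*Mixing* the slices by a unitary matrix $W=(w_{ij})$ means replacing $X_i$ by $\sum_j w_{ij}X_j$. This leaves $L$ and $R$ unchanged and replaces $G$ by $WGW^*$. In particular, it preserves the spectrum.

## 3. The inequality for matrix multiplication

Relabel $e_{ki}$ as $e_{ik}$ in the third factor. The slices of $\mathsf M_n$ are then the Kronecker products $E_{ji}\otimes I_n$, where $E_{ji}$ is a matrix unit. Hence every restriction of $\mathsf M_n$ has slices of the form

$$
X_i=B\,(A_i\otimes I_n)\,C,
\qquad A_i\in\mathbb C^{n\times n},\quad B,C\in\mathbb C^{n^2\times n^2}. \tag{2}
$$

Theorem 2 is thus a special case of the following statement.

**Proposition 3.** *Let $T\neq0$ be a limit of tensors of the form (2), with any fixed number $m\ge2$ of slices. Then the spectrum of $T$ satisfies (1).*

*Proof.* By continuity of the spectrum, we may assume that $T$ itself has the form (2). This form is preserved by scaling and mixing. So we may also assume that $\|T\|=1$ and $G=\operatorname{diag}(\alpha)$, which gives $\|X_i\|_F^2=\alpha_i$. Put $r=n^2-n$.

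The homogeneous polynomial $\det(sA_1+tA_2)$ has a complex zero with $|s|^2+|t|^2=1$. Mix the first two slices by a $2\times2$ unitary matrix with first row $(s,t)$, and leave the other slices unchanged. Now $A_1$ is singular, so

$$
\operatorname{rank}X_1\le n\operatorname{rank}A_1\le r.
$$

Take orthonormal eigenvectors of $L$ for $\beta_1,\dots,\beta_{r+1}$. Their span has dimension $r+1$, so it contains a unit vector $v$ with $X_1^*v=0$. Then

$$
\beta_{r+1}\ \le\ v^*Lv\ =\ \sum_{i\ge2}\|X_i^*v\|^2
\ \le\ \|X_2\|_{\mathrm{op}}^2+\sum_{i\ge3}\|X_i\|_F^2
\ \le\ \gamma_1+\sum_{i\ge3}\alpha_i .
$$

Here we used that a matrix and its adjoint have the same operator norm, which is at most the Frobenius norm. The last step holds because $X_2^*X_2\preceq R\preceq\gamma_1I$. ∎

## 4. The point for the unit tensor

**Proposition 4.** *For every $c\ge2$, we have $p_c\in\Delta(\mathsf U_c)$.*

*Proof.* Let $S\in\mathbb C^c\otimes\mathbb C^c\otimes\mathbb C^c$ have slices $(X,Y,0,\dots,0)$, where

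$$
X=\sum_{j=1}^{c-1}\sqrt{c-j}\;E_{jj},
\qquad
Y=\sum_{j=1}^{c-1}\sqrt{j}\;E_{j,j+1}.
$$

These matrices are orthogonal and have equal Frobenius norms, so $\alpha=u_2$. Moreover,

$$
\begin{aligned}
L&=\operatorname{diag}(c-1,\dots,1,0)+\operatorname{diag}(1,\dots,c-1,0)=\operatorname{diag}(c,\dots,c,0),\\
R&=\operatorname{diag}(c-1,\dots,1,0)+\operatorname{diag}(0,1,\dots,c-1)=(c-1)I .
\end{aligned}
$$

Thus $S$ has spectrum $p_c$.

For $\varepsilon>0$, put $Y_\varepsilon=Y+\varepsilon I$. The matrix $Y_\varepsilon^{-1}X$ is upper triangular, and its diagonal entries $\sqrt{c-j}/\varepsilon$, for $1\le j\le c$, are distinct. It therefore equals $PDP^{-1}$ with $D$ diagonal. Setting $B=Y_\varepsilon P$ and $C=P^{-1}$ gives

$$
X=BDC,\qquad Y_\varepsilon=BIC .
$$

The slices of $\mathsf U_c$ span the diagonal matrices, so $(X,Y_\varepsilon,0,\dots,0)$ is a restriction of $\mathsf U_c$. It tends to $S$ as $\varepsilon\to0$. ∎

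**Proof of Theorem 1.** Proposition 4 gives $p_c\in\Delta(\mathsf U_c)$. Since $n^2-n+1\le c-1$, the point $p_c$ has

$$
\beta_{n^2-n+1}=\frac1{c-1}\ >\ \frac1c=\gamma_1+\sum_{i\ge3}\alpha_i .
$$

So $p_c\notin\Delta(\mathsf M_n)$ by Proposition 3. For $n\ge2$, the value $c=n^2$ lies in the stated range. ∎

## 5. Complements

Nothing in this section is needed for Theorem 1.

### Iterated matrix multiplication

For $k\ge3$, let

$$
\mathsf U_c^k=\sum_{j=1}^c e_j^{\otimes k},
\qquad
\mathsf M_n^k=\sum_{i_1,\dots,i_k=1}^n e_{i_1i_2}\otimes e_{i_2i_3}\otimes\cdots\otimes e_{i_ki_1}.
$$

Their moment polytopes are defined in the same way, with one marginal for each factor. Because Proposition 3 allows any number of slices, it also gives the higher-order separation of [2].

**Corollary 5** ([2, Theorem 1.6]). *If $k\ge3$ and $n^2-n+1<c\le n^2$, then the point $q=(u_2\mid u_{c-1}\mid u_c\mid u_1\mid\cdots\mid u_1)$ lies in $\Delta(\mathsf U_c^k)$ but not in $\Delta(\mathsf M_n^k)$.*

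*Proof.* The case $k=3$ is Theorem 1, so let $k\ge4$. Sending every $e_j$ to $e_1$ in factors $4,\dots,k$ restricts $\mathsf U_c^k$ to $\mathsf U_c\otimes e_1^{\otimes(k-3)}$. Hence $q\in\Delta(\mathsf U_c^k)$ by Proposition 4.

Now merge factors $1,4,\dots,k$ into a single first factor, and relabel the third factor as in Section 3. Each slice of $\mathsf M_n^k$ is then zero or of the form $E_{i_2i_4}\otimes I_n$. So every tensor in the orbit of $\mathsf M_n^k$ has the form (2) after merging.

Suppose that a tensor $T$ in the orbit closure has spectrum $q$. Its marginals on factors $4,\dots,k$ have rank one. Thus $T=T'\otimes w_4\otimes\cdots\otimes w_k$, where the $w_\ell$ are unit vectors and $T'$ has spectrum $p_c$. The merged tensor then also has spectrum $p_c$, contradicting Proposition 3. ∎

### A quantitative gap

All coefficients in (1) have absolute value at most one. So, in the range of Theorem 1, the $\ell_1$-distance from $p_c$ to $\Delta(\mathsf M_n)$ is at least

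$$
\frac1{c-1}-\frac1c=\frac1{c(c-1)}.
$$

### Sharpness

Let $n\ge2$ and $r=n^2-n$. Then $p_c\in\Delta(\mathsf M_n)$ for $2\le c\le r+1$. This also follows from the main theorem of [3], but a direct check is short.

In (2), take

$$
A_1=\sum_{j<n}E_{jj},\qquad A_2=\sum_{j<n}E_{j,j+1},\qquad A_i=0\quad(i\ge3).
$$

Define $B(e_j\otimes e_l)=e_{(l-1)(n-1)+j}$ and $C=B^{\mathsf T}$. The resulting restriction of $\mathsf M_n$ has the two nonzero slices $\sum_{h=1}^rE_{hh}$ and $\sum_{h=1}^rE_{h,h+1}$.

Now scale row $h$ by $d_h$ and column $h$ by $d_h'$. Set $d_h=0$ for $h\ge c$. Starting from $d_1'=1$, solve successively

$$
d_hd_h'=\sqrt{c-h},\qquad d_hd_{h+1}'=\sqrt h\qquad(1\le h<c).
$$

This produces the tensor $S$ of Proposition 4, padded with zeros.

Consequently, for $2\le c\le n^2$, the point $p_c$ lies in $\Delta(\mathsf M_n)$ exactly when it satisfies (1). The point $p_{r+1}$ also shows that the index $n^2-n+1$ in (1) cannot be lowered.
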